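\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{mainthm}{Theorem 1}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\hH}{\widehat{H}}

\title{A Short Proof that Spectral Sparsifiers are Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filtser, Kapralov and Nouri (SODA'21) showed that erasing the weights of a
spectral sparsifier of an unweighted $n$-vertex graph leaves an
$\widetilde{O}(n^{2/3})$-spanner. This gave the first single pass dynamic
streaming algorithm for spanners with near linear space and sublinear stretch.

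We give a half-page proof of their theorem from first principles. It evaluates
the two Laplacian quadratic forms on explicit functions, and needs only a
geometric series and the Cauchy--Schwarz inequality. It also gives more. The
stretch is at most $4n^{2/3}$, which is tight up to a constant factor, and the
sparsifier may have error $\frac12$ instead of $\frac1{18}$. After rescaling
distances, the same argument gives stretch $O(\sqrt{\kappa}\cdot n^{2/3})$ for
a spectral approximation with any factor $\kappa$.
\end{abstract}

\section{Introduction}

Linear sketches of graphs, which originate in the work of Ahn, Guha and
McGregor~\cite{AGM12}, are well suited to questions about cuts. For example, a
sketch of size $\widetilde{O}(n)$ suffices to recover a spectral sparsifier of
a graph given by a stream of edge insertions and deletions~\cite{KLMMS14}.
Distances have proved harder to sketch. Filtser, Kapralov and
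Nouri~\cite{FKN21} linked the two problems. Their main theorem
\cite[Theorem~1]{FKN21} says that for $\eps\in(0,\frac1{18}]$, the unweighted
version $\hH$ of any $(1\pm\eps)$-spectral sparsifier $H$ of an unweighted
graph $G$ is an $\widetilde{O}(n^{2/3})$-spanner of $G$.

\paragraph{The known proof.}
The argument of~\cite{FKN21}, which is the only one we are aware of, studies
the total weight $W_i$ that $H$ places between consecutive BFS layers of
$\hH$. Its main obstacle is that edges of $G$ can skip layers. It has three
stages. First, four cuts are compared, across six classes of edges, to show
that $W_i$ is within $\eps(W_{i-1}+W_i+W_{i+1})$ of the corresponding edge
count in $G$. Second, since this error involves the neighboring weights, all
layers within logarithmic distance of a large layer are discarded. An induction
shows that one excessive weight among the remaining layers would start a
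geometrically growing sequence of weights, ending above $n^2$. Third, the
layers are contracted and effective resistances are compared. For constant
$\eps$ the resulting stretch is $O((n\log n)^{2/3})$. It is natural to ask:

\begin{center}
\fbox{\parbox{0.9\textwidth}{\centering
Can each $W_i$ be bounded directly, with no case analysis of the edges of $G$
and no reference to the neighboring weights?}}
\end{center}

\paragraph{A direct proof.}
It can, if the size of a layer is replaced by a smoothed size, in which a
vertex $j$ layers away counts as $2^{-j}$. A three-line computation then bounds
every $W_i$, and takes the place of the first two stages. The third stage
becomes a single test function. We obtain the following in
Section~\ref{sec:main}.

\begin{theorem}\label{thm:main}
Let $H$ be a $(1\pm\eps)$-spectral sparsifier of an unweighted $n$-vertex graph
$G$, where $\eps\in(0,\frac12]$. Then $\hH$ is a $4n^{2/3}$-spanner of $G$.
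\end{theorem}

This contains \cite[Theorem~1]{FKN21}, and its proof relies on no earlier
result. As in~\cite{FKN21}, combining it with the sketch of~\cite{KLMMS14}
gives a streaming algorithm.

\begin{corollary}\label{cor:stream}
One pass over a dynamic stream and $\widetilde{O}(n)$ space suffice to compute,
with high probability, a $4n^{2/3}$-spanner with $O(n\log n)$ edges of an
unweighted $n$-vertex graph, as well as an $O(n^{2/3}\log n)$-spanner with
$O(n)$ edges.
\end{corollary}

\paragraph{Further bounds.}
The remaining results are not needed for Theorem~\ref{thm:main}. For graphs
with $m$ edges, stretch $\widetilde{O}(\sqrt m)$ is proved in~\cite{FKN21} by
running the same three stages. A one-line argument is enough
(Section~\ref{sec:sparse}).

\begin{theorem}\label{thm:sparse}
In the setting of Theorem~\ref{thm:main}, if $G$ has $m\ge1$ edges, then $\hH$
is a $\sqrt{3m}$-spanner of $G$.
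\end{theorem}

In that section we also recover, without logarithmic losses, the two effective
resistance estimates used in the multi-round protocols of~\cite{FKN21}. In
Section~\ref{sec:tight} we check that both theorems are tight up to constants
for every fixed $\eps$. Finally, the induction in~\cite{FKN21} needs $\eps$ to
be small, whereas the present argument adapts to any approximation factor
(Section~\ref{sec:coarse}).

\begin{theorem}\label{thm:coarse}
Let $H$ be a weighted subgraph of an unweighted $n$-vertex graph $G$, with
$L_H\preceq L_G\preceq\kappa L_H$ for some $\kappa\ge1$. Then $\hH$ is a
$5\lceil\sqrt\kappa\,\rceil n^{2/3}$-spanner of $G$.
\end{theorem}

\paragraph{Related work.}
The BFS layering, the plan of bounding $W_i$ by a squared layer size, and the
graph in Section~\ref{sec:tight} are all taken from~\cite{FKN21}. Our last step
is the test function form of the Nash-Williams inequality~\cite{NW59}.
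Exponentials of a distance are a classical choice of weight in
analysis~\cite{Agm82,Dav87}, and inequality~\eqref{eq:nash} below is an
elementary inequality in the style of Nash~\cite{Nas58}. What is new here is
their use to bound the layer weights of a sparsifier. It is conjectured
in~\cite{FKN21} that no linear sketch of near linear size beats the exponent
$\frac23$. Lower bounds of this kind for restricted families of sketches were
proved by Chen, Khanna and Li~\cite{CKL22} and by Assadi, Kapralov and
Yu~\cite{AKY22}. The multi-pass streaming algorithms of~\cite{FKN21} are based
on clustering, and we do not revisit them.

\section{Preliminaries}\label{sec:prelims}

Throughout, $G=(V,E)$ is a simple, undirected, unweighted graph on $n$
vertices, and $H=(V,E_H,w)$ is a subgraph of $G$ with positive edge weights.
We write $\hH$ for $H$ with all weights set to $1$, and $d_{\hH}$ for its
shortest path metric. The graph $\hH$ is a \emph{$t$-spanner} of $G$ if
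$d_{\hH}\le t\cdot d_G$. Concatenating paths shows that this holds as soon as
$d_{\hH}(u,v)\le t$ for all $uv\in E$. Sums over edges count each edge once,
and $\widetilde{O}$ hides factors polylogarithmic in $n$.

For $f:V\to\R$, the quadratic forms of the Laplacians $L_G$ and $L_H$ are
\[
Q_G(f)=\sum_{xy\in E}\bigl(f(x)-f(y)\bigr)^2,\qquad
Q_H(f)=\sum_{xy\in E_H}w_{xy}\bigl(f(x)-f(y)\bigr)^2 ,
\]
and $L_H\preceq L_G$ means that $Q_H(f)\le Q_G(f)$ for all $f$.
Following~\cite{FKN21}, $H$ is a \emph{$(1\pm\eps)$-spectral sparsifier} of $G$
if $(1-\eps)L_H\preceq L_G\preceq(1+\eps)L_H$. On the indicator of a vertex,
each form equals the (weighted) degree of that vertex. So for $\eps\le\frac12$,
\begin{equation}\label{eq:hyp}
\deg_G(x)\ge\tfrac12\deg_H(x)\quad\text{for all }x,
\qquad\qquad
Q_G(f)\le\tfrac32\,Q_H(f)\quad\text{for all }f .
\end{equation}
Theorems~\ref{thm:main} and~\ref{thm:sparse} use only these two properties.
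Note that $d_{\hH}(u,v)$ is finite for $uv\in E$. Indeed, $Q_H$ vanishes on the
indicator of a component of $H$, hence so does $Q_G$, and no edge of $G$ leaves
the component.

\section{Technical Overview}

Suppose that the endpoints of an edge $uv\in E$ are $s$ BFS layers apart in
$\hH$. A typical layer has $O(n/s)$ vertices, so one expects
$W_i=O(n^2/s^2)$. If this held for all $i$, the layer number would be a
function with $Q_H=O(n^2/s)$. The edge $uv$ alone contributes $s^2$ to $Q_G$,
and so $s^3=O(n^2)$.

The task is thus to bound a weight in $H$ by the square of a number of
vertices. Since $G$ is simple, every $f:V\to\R_{\ge0}$ satisfies
\begin{equation}\label{eq:nash}
\Bigl(\sum_{x}f(x)\Bigr)^2\ \ge\ \sum_{xy\in E}2f(x)f(y)
\ =\ \sum_x\deg_G(x)f(x)^2-Q_G(f).
\end{equation}
A sparsifier approximately preserves each of the two terms on the right. We
therefore want an $f$, concentrated near layer $i$, for which the first term is
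much larger than the second \emph{when computed in $H$}. The indicator of the
layer will not do, as the two terms may then be equal. But if $f$ halves with
each step away from layer $i$, then $(f(x)-f(y))^2\le\frac15(f(x)^2+f(y)^2)$ on
every edge of $H$. The second term is then at most a fifth of the first,
whatever the weights are and wherever the edges of $G$ go.

\section{From Spectral Sparsifiers to Spanners}\label{sec:main}

\begin{mainthm}
Let $H$ be a $(1\pm\eps)$-spectral sparsifier of an unweighted $n$-vertex graph
$G$, where $\eps\in(0,\frac12]$. Then $\hH$ is a $4n^{2/3}$-spanner of $G$.
\end{mainthm}

\begin{proof}
Fix $uv\in E$ and let $s=d_{\hH}(u,v)$. Place each vertex $x$ in layer
$\ell(x)=\min\{d_{\hH}(u,x),s\}$, so that every edge of $H$ lies inside a layer
or joins consecutive layers. For $0\le i<s$, let $W_i$ be the total weight of
the edges of $H$ between layers $i$ and $i+1$, and set
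\begin{equation}\label{eq:def}
f_i(x)=2^{-|\ell(x)-i|},\qquad\qquad b_i=\sum_{x\in V}f_i(x).
\end{equation}
Each vertex contributes at most $\sum_{j\in\mathbb{Z}}2^{-|j|}=3$ to
$\sum_ib_i$. Hence $\sum_ib_i\le3n$.

\begin{claim}\label{clm:weight}
For every $0\le i<s$, we have $W_i\le4b_i^2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:weight}]
Write $f=f_i$. Then
\begin{align*}
b_i^2&\ge\sum_{xy\in E}2f(x)f(y)
  &&\text{as $G$ is simple and $f\ge0$}\\
&=\sum_{x\in V}\deg_G(x)f(x)^2-Q_G(f)
  &&\text{by expanding $Q_G$}\\
&\ge\sum_{xy\in E_H}w_{xy}
  \Bigl[\tfrac12\bigl(f(x)^2+f(y)^2\bigr)-\tfrac32\bigl(f(x)-f(y)\bigr)^2\Bigr]
  &&\text{by \eqref{eq:hyp}.}
\end{align*}
On an edge of $H$, the two values of $f$ are either $p,p$ or $p,\frac p2$ for
some $p>0$. The bracket equals $p^2$ or $\frac{p^2}4$ respectively, so it is
always positive. Between layers $i$ and $i+1$ the values are $1,\frac12$, and
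the bracket equals $\frac14$. Thus $b_i^2\ge W_i/4$.
\end{proof}

Now let $g(x)=\sum_{0\le i<\ell(x)}1/b_i$. Cauchy--Schwarz and
Claim~\ref{clm:weight} give, respectively,
\begin{equation}\label{eq:g}
g(v)-g(u)=\sum_{i=0}^{s-1}\frac1{b_i}\ge\frac{s^2}{\sum_ib_i}\ge\frac{s^2}{3n},
\qquad\qquad
Q_H(g)=\sum_{i=0}^{s-1}\frac{W_i}{b_i^2}\le4s .
\end{equation}
Since $uv$ is an edge of $G$,
\[
\frac{s^4}{9n^2}\le\bigl(g(v)-g(u)\bigr)^2\le Q_G(g)\le\tfrac32\,Q_H(g)\le6s .
\]
Therefore $s^3\le54n^2$, and $s\le4n^{2/3}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stream}]
By \cite[Theorem~1]{KLMMS14} with accuracy $\frac13$, one pass and
$\widetilde{O}(n)$ space suffice to recover, with high probability, a weighted
subgraph $H$ with $O(n\log n)$ edges such that
$\frac23L_G\preceq L_H\preceq\frac43L_G$. This is a $(1\pm\frac12)$-spectral
sparsifier in our convention, so Theorem~\ref{thm:main} gives the first
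spanner. For the second, run the greedy algorithm of~\cite{ADDJS93} on the
stored graph $\hH$. It returns an $O(\log n)$-spanner of $\hH$ with $O(n)$
edges.
\end{proof}

\subsection{Graphs with few edges}\label{sec:sparse}

For the bound in terms of $m$, the layer number itself is a good test function.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Take $uv\in E$, $s$ and $\ell$ as above. As $\ell$ changes by at most $1$ along
each edge of $H$,
\begin{equation}\label{eq:ell}
Q_H(\ell)\le\sum_{xy\in E_H}w_{xy}=\tfrac12\sum_x\deg_H(x)\le\sum_x\deg_G(x)=2m .
\end{equation}
Hence $s^2=(\ell(v)-\ell(u))^2\le Q_G(\ell)\le\frac32Q_H(\ell)\le3m$.
\end{proof}

For distinct $u,v$ in one component of $G$, the effective resistance $R^G_{uv}$
is the maximum of $(f(u)-f(v))^2/Q_G(f)$ over all $f$ with $Q_G(f)>0$
(Dirichlet's principle), and likewise for $H$. Our test functions therefore
sharpen the resistance estimates of~\cite{FKN21}.

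\begin{corollary}\label{cor:res}
In the setting of Theorem~\ref{thm:sparse}, let $u,v$ be distinct vertices in
one component of $G$, and let $s=d_{\hH}(u,v)$. Then both $R^G_{uv}$ and
$R^H_{uv}$ are at least
$\max\bigl\{\frac{s^3}{54n^2},\frac{s^2}{3m}\bigr\}$.
\end{corollary}

\begin{proof}
Neither \eqref{eq:g} nor \eqref{eq:ell} used the assumption $uv\in E$. Take
$f=g$ and $f=\ell$ in Dirichlet's principle, and use $Q_G\le\frac32Q_H$.
\end{proof}

\subsection{Tightness of the stretch bounds}\label{sec:tight}

The layered graph of~\cite{FKN21} is analyzed there by random sampling, which
shows tightness up to logarithmic factors. Deleting a single edge from it shows
tightness up to constants.

\begin{lemma}
Fix $\eps\in(0,1)$. For all large $n$, some unweighted graph $G$ with $n$
vertices and $m=O(n^{4/3})$ edges has a $(1\pm\eps)$-spectral sparsifier $H$
for which $\hH$ has stretch $\Omega(n^{2/3})$, and hence $\Omega(\sqrt m)$.
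The implied constants depend only on $\eps$.
\end{lemma}

\begin{proof}
Let $a=\lceil(2n/\eps)^{1/3}\rceil$ and $N=\lfloor n/a\rfloor$. Take disjoint
sets $V_0,\dots,V_N$, where $V_0=\{u\}$, $V_N=\{v\}$ and the others have size
$a$. Add isolated vertices to reach $n$ in total. Let $H$ consist of all edges
between consecutive sets, with unit weights, and let $G$ be $H$ together with
the edge $uv$. Then $m\le Na^2=O(n^{4/3})$ and
$d_{\hH}(u,v)=N=\Omega(n^{2/3})$.

Given $f:V\to\R$, let $\mu_i$ be its average on $V_i$. By convexity,
$\sum_{i<N}|V_i||V_{i+1}|(\mu_{i+1}-\mu_i)^2\le Q_H(f)$. As
$f(v)-f(u)=\sum_{i<N}(\mu_{i+1}-\mu_i)$, Cauchy--Schwarz gives
\[
\bigl(f(v)-f(u)\bigr)^2\le Q_H(f)\sum_{i<N}\frac1{|V_i||V_{i+1}|}
\le\Bigl(\frac2a+\frac n{a^3}\Bigr)Q_H(f)\le\eps\,Q_H(f)
\]
once $a\ge4/\eps$. Thus $Q_H(f)\le Q_G(f)\le(1+\eps)Q_H(f)$.
\end{proof}

\subsection{Stretch-Accuracy trade-off}\label{sec:coarse}

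For a coarser approximation we repeat the proof of Theorem~\ref{thm:main},
measuring distances in units of $k=\lceil\sqrt\kappa\,\rceil$. This covers all
$\eps<1$: multiply the weights of $H$ by $1-\eps$ and take
$\kappa=\frac{1+\eps}{1-\eps}$.

\begin{proof}[Proof of Theorem~\ref{thm:coarse}]
In place of \eqref{eq:hyp} we have $\deg_G\ge\deg_H$ and $Q_G\le k^2Q_H$. Fix
$uv\in E$ and let $s=\lfloor d_{\hH}(u,v)/k\rfloor$, which is finite as before.
It suffices to prove $s\le4n^{2/3}$, since then
$d_{\hH}(u,v)<k(s+1)\le5kn^{2/3}$. We may assume that $s\ge1$.

Set $\ell(x)=\min\{d_{\hH}(u,x)/k,\,s\}$. Along an edge of $H$, this function
changes by $0$ or by $\frac1k$. In the latter case, both of its values lie in
$[i,i+1]$ for exactly one integer $0\le i<s$. Let $W_i$ be the total weight of
the edges assigned to $i$ in this way. Define $f_i$ and $b_i$ by
\eqref{eq:def}. The contribution of a vertex to $\sum_ib_i$ is bounded by two
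geometric series, each of sum at most $2$, so $\sum_ib_i\le4n$.
By~\eqref{eq:nash},
\[
b_i^2\ge\sum_{xy\in E_H}w_{xy}
\Bigl[f_i(x)^2+f_i(y)^2-k^2\bigl(f_i(x)-f_i(y)\bigr)^2\Bigr].
\]
If $p\ge q$ are the values of $f_i$ on an edge of $H$, then
$p\le2^{1/k}q\le(1+\frac1k)q$. So $k(p-q)\le q$, and the bracket is at least
$p^2$. The edges counted by $W_i$ have $p\ge\frac12$, and therefore
$W_i\le4b_i^2$.

Let $g=\phi\circ\ell$, where $\phi:[0,s]\to\R$ is continuous and has slope
$1/b_i$ on $[i,i+1]$. Then $g(v)-g(u)=\sum_i1/b_i\ge s^2/(4n)$, so
\[
\frac{s^4}{16n^2}\le Q_G(g)\le k^2Q_H(g)
=k^2\sum_{i=0}^{s-1}\frac{W_i}{(kb_i)^2}\le4s .
\]
This gives $s\le4n^{2/3}$.
\end{proof}

\end{document}
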